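\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\flt}{\operatorname{Flt}}
\newcommand{\Cyc}{\operatorname{Cycl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}

\title{The volume of symmetric hollow bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A convex body is hollow if its interior misses the lattice. We prove that a hollow $d$-dimensional body whose lattice symmetries act irreducibly over $\Q$ has normalized volume at most $d^d$. The bound is attained in every dimension. It is a special case of a sharp inequality between entropy and the integer minima of convex functions. There are two consequences for simplices when $d+1$ is prime:
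\begin{itemize}
\item The largest volume of a vertex-transitive empty $d$-simplex lies between $d^d/8$ and $d^d$. This proves a finiteness conjecture of Doolittle, Katth\"an, Nill and Santos with a bound of optimal order.
\item In a class of circulant simplices that contains theirs and those of Mayrhofer, Schade and Weltge, hollow simplices have width at most $2d-\Omega((d/\log d)^{1/3})$.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction and summary of results}

Fix a lattice in $\R^d$, which we take to be $\Z^d$ unless we say otherwise. A convex body $K$ is \emph{hollow} if it has no interior lattice point. Its \emph{width} is the least length of $f(K)$ over nonzero integer functionals $f$, and the \emph{flatness constant} $\flt(d)$ is the supremum of the widths of hollow bodies. We write $\Vol$ for $d!$ times Lebesgue measure. A lattice simplex is \emph{empty} if it contains exactly $d+1$ lattice points.

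Doolittle, Katth\"an, Nill and Santos~\cite{DKNS} found the first empty simplices whose width exceeds their dimension, and asked whether the largest width grows linearly. It is now known that
\begin{equation}\label{eq:known}
2d-\sqrt{8d+8}+3\ \le\ \flt(d)\ \le\ \frac{2d}{(d+1)^{1/d}}=2d-2\log d+o(1).
\end{equation}
The lower bound is due to Mayrhofer, Schade and Weltge~\cite{MSW}, and the upper bound to Wang and Xue~\cite{WX}.

The examples in \cite{DKNS} and \cite{MSW} have a symmetry that permutes their vertices cyclically, and several problems in \cite{DKNS} concern the restrictions that such a symmetry imposes. In general, hollowness does not bound the volume of a body. The theorems of \cite{WX} bound the volume of some lattice projection, whose rank is not controlled and which need not respect any symmetry. We show that, given enough symmetry, a sharp bound holds for the body itself.

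\subsection*{Main results}
Call a finite group $G\subset\GL_d(\Z)$ \emph{irreducible} if the only $G$-invariant subspaces of $\Q^d$ are $0$ and $\Q^d$. For a convex body $K$ let
\[
\Aut(K):=\{g\in\GL_d(\Z): gK\text{ is a translate of }K\}.
\]
This finite group does not depend on the position of $K$.

\begin{theorem}\label{thm:volume}
If $K\subset\R^d$ is a hollow convex body and $\Aut(K)$ is irreducible, then
\[
\Vol(K)\le d^d.
\]
\end{theorem}

Equality holds for $d$ times a unimodular simplex, and for the cross-polytope $\{\sum_i|x_i-\frac12|\le \frac d2\}$. Let $\mu(K)$ be the least $t$ with $tK+\Z^d=\R^d$. Since coverings have density at least one, the theorem gives
\[
d!\ \le\ \mu(K)^d\,\Vol(K)\ \le\ d^d
\]
whenever $\Aut(K)$ is irreducible. For these bodies the volume alone determines the covering radius, up to a factor $e$.

We deduce Theorem~\ref{thm:volume} from a more general statement. The \emph{entropy} of a random vector $X$ with density $f$ is $h(X):=-\E\log f(X)$.

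\begin{theorem}\label{thm:entropy}
Let $X$ be a random vector in $\R^d$ with finite mean and finite entropy $h(X)\ge d$. Suppose that the law of $X-\E X$ is invariant under an irreducible group. Then every convex Lipschitz function $\Phi:\R^d\to\R$ satisfies
\[
\inf_{u\in\Z^d}\Phi(u)\ \le\ \E\,\Phi(X).
\]
The threshold $d$ cannot be lowered in any dimension.
\end{theorem}

No symmetry is required of $\Phi$. For Gaussian $X$ the critical variance per coordinate is $e/(2\pi)$, a constant that also appears in the work of Letwin, Reis and Rothvoss on stable lattices~\cite{LRR}.

\subsection*{Cyclotomic and circulant simplices}
It is conjectured in \cite{DKNS} that, for $d+1$ prime, only finitely many empty $d$-simplices have a vertex-transitive group of unimodular symmetries. The circulant case follows from work of Ladisch and Sch\"urmann~\cite{LS}. Finiteness alone is not hard: the orbit of a flat direction spans the dual space, so the volume is at most $d!\flt(d)^d$. Theorem~\ref{thm:volume} gives the correct order of magnitude.

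\begin{corollary}\label{coro:empty}
Let $d+1$ be an odd prime. The largest volume of an empty $d$-simplex with a vertex-transitive group of unimodular symmetries lies between $(1-1/d)^{d+1}d^d\ge d^d/8$ and $d^d$. In particular, there are finitely many such simplices up to unimodular equivalence.
\end{corollary}

The computer searches of \cite{DKNS} come within a factor three of the bound:
\[
\begin{array}{c|r|r}
d&\text{largest volume found in \cite{DKNS}}&d^d\\ \hline
4&101&256\\
6&17\,683&46\,656\\
10&3\,637\,493\,861&10\,000\,000\,000
\end{array}
\]
Those searches cover all prime volumes up to $2^{31}$. Hence the lists in \cite{DKNS} of $4$ and $88$ empty cyclotomic simplices in dimensions $4$ and $6$ are complete. In dimension $10$, only the primes between $2^{31}$ and $10^{10}$ remain.

We turn to width. For $v\in\R^{d+1}$, the \emph{circulant simplex} $\Delta(v)$ is the convex hull of the cyclic shifts of $v$. Its lattice may be any translate of $A_d:=\{z\in\Z^{d+1}:\sum_j z_j=0\}$ in the hyperplane containing it. Put $\hat v(\zeta):=\sum_{j=0}^d v_j\zeta^j$ and define the \emph{spectral width}
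\[
\omega(v):=2\min\Big\{\operatorname{Re}\frac{\hat v(\zeta)}{1-\zeta}\ :\ \zeta^{d+1}=1,\ \zeta\ne1\Big\}.
\]
This is a lower bound for the width (Lemma~\ref{lemma:spectral}). After relabeling coordinates, it equals the width of the circulant simplices $S(d,m)$ of \cite{DKNS} and of the simplices of \cite{MSW}. For this quantity the logarithm in \eqref{eq:known} can be replaced by a power of $d$.

\begin{theorem}\label{thm:width}
If $d+1$ is a sufficiently large prime and $\Delta(v)$ is a hollow $d$-simplex, then
\[
\omega(v)\le 2d-\tfrac1{32}\,(d/\log d)^{1/3}.
\]
\end{theorem}

Finally, an empty simplex with a cyclic symmetry need not be circulant with integer coefficients (Proposition~\ref{prop:kummer}). This answers another question of \cite{DKNS}.

\subsection*{The method}
A lattice point in $K$ can be produced from a weight on $(\C^*)^d$ that has an isolated singularity and whose growth is governed by $K$. Wang and Xue~\cite{WX} follow this route. They isolate the singularity by a minimization over orders of vanishing, adapted from \cite{OAI}. They also report independent work of Song and Zhang and of Reis and Rothvoss, which we have not seen.

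We isolate the singularity by a uniqueness argument modeled on Kempf's optimal flags in invariant theory~\cite{Kempf}. The optimal filtration at a point is unique. This forces the locus where it is most singular to be a subgroup of the torus, and irreducibility then forces that subgroup to be finite. Deriving such uniqueness from the summation formula for multiplier ideals is an idea from K-stability~\cite{BLXZ}. The count of vanishing orders in Lemma~\ref{lemma:negative} is the one used by K.~Fujita~\cite{Fujita}.

\subsection*{Discussion and questions}

\subsubsection*{The second-order term}
We do not close the gap in \eqref{eq:known}, and we do not improve the upper bound for general bodies. Theorem~\ref{thm:width} concerns only the spectral width, and its exponent $1/3$ falls short of the exponent $1/2$ in the examples.

\begin{question}
Is $\flt(d)=2d-\Theta(\sqrt d)$? Does Theorem~\ref{thm:width} hold with exponent $1/2$?
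\end{question}

\subsubsection*{The constant for empty simplices}
The lower bound in Corollary~\ref{coro:empty} is asymptotic to $d^d/e$, and the ratios in the table are about $0.39$, $0.38$ and $0.36$.

\begin{question}
Is the largest volume in Corollary~\ref{coro:empty} asymptotic to $d^d/e$?
\end{question}

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} states the results from complex analysis that we use. Theorems~\ref{thm:volume} and~\ref{thm:entropy} are proved in Section~\ref{sec:volume}. Section~\ref{sec:empty} treats empty simplices, and Section~\ref{sec:circulant} proves Theorem~\ref{thm:width}.

\section{Preliminaries on local integrability}\label{sec:prelim}

Let $\T:=(\C^*)^d$, with identity element $\one$. For a list $f=(f_1,\dots,f_M)$ of nonzero Laurent polynomials and a point $p\in\T$, put
\[
I_p(f):=\Big\{a\in\R_{\ge0}^M:\ \prod_i|f_i|^{-2a_i}\text{ is integrable near }p\Big\}.
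\]

\begin{proposition}\label{prop:facts}
\hspace{0pt}
\begin{enumerate}
\item Given $f$, there is a finite list of strict linear inequalities such that each $I_p(f)$ is cut out of $\R_{\ge0}^M$ by some of them.
\item Let $V$ be a finite-dimensional space containing the $f_i$. If $a\in I_p(f)$ is rational, then $a\in I_p(f')$ for all $f'\in V^M$ close enough to $f$.
\item Let $f_{ji}$ be finitely many nonzero Laurent polynomials, and let $a_j\ge0$ be rational. If $\prod_j(\max_i|f_{ji}|)^{-2a_j}$ is integrable near $p$, then so is $\prod_{j,i}|f_{ji}|^{-2a_{ji}}$ for some rational $a_{ji}\ge0$ with $\sum_ia_{ji}=a_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is the change of variables formula on a log resolution of $\prod_if_i$, with one inequality for each divisor; see \cite[Section 9.3.D]{Laz}.

For (2), let $q$ be a common denominator of the $a_i$ and put $F=\prod_if_i^{qa_i}$. By (1), the supremum of the $c$ for which $|F|^{-2c}$ is integrable near $p$ exceeds $1/q$. This supremum is lower semicontinuous in $F$~\cite{DK}.

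Part (3) comes from the summation formula for multiplier ideals of Musta\c{t}\u{a} and Takagi, in the form proved in \cite{JM}:
\[
\mathcal J\big((\mathfrak a_1+\dots+\mathfrak a_r)^{\alpha}\,\mathfrak b^\beta\big)
=\sum_{\alpha_1+\dots+\alpha_r=\alpha}\mathcal J\big(\mathfrak a_1^{\alpha_1}\cdots\mathfrak a_r^{\alpha_r}\,\mathfrak b^\beta\big).
\]
Integrability near $p$ means that the corresponding multiplier ideal is trivial at $p$, and a sum of ideals is trivial at $p$ only if some summand is. Apply this to one index $j$ at a time, collecting the other factors in $\mathfrak b^\beta$. Triviality is an open condition on the exponents, as in (1), so the new exponents can be taken rational at each step.
\end{proof}

We also use H\"ormander's $L^2$ existence theorem in the following form; see \cite[Chapter 5]{Dem}.

\begin{theorem}\label{thm:hormander}
Let $\varphi$ be plurisubharmonic on $\T$, and let $\chi$ be smooth and strictly plurisubharmonic. Let $\rho$ be a smooth function with compact support such that $e^{-\varphi}$ is integrable on the support of $\bar\partial\rho$. Then there is a function $\eta$ such that $\bar\partial\eta=\bar\partial\rho$ and $|\eta|^2e^{-\varphi-\chi}$ is Lebesgue integrable on $\T$.
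\end{theorem}

\section{The volume bound}\label{sec:volume}

Most of this section is devoted to the following slightly weaker form of Theorem~\ref{thm:volume}.

\begin{proposition}\label{prop:cover}
Let $G$ be irreducible and let $K$ be a convex body with $gK=K$ for all $g\in G$. If $\Vol(K)>(d+1)^d$, then $K$ meets every translate of $\Z^d$.
\end{proposition}

Fix such $K$ and $G$. For a large integer $k$, let $V$ be the span of the monomials $z^m$ with $m\in kK\cap\Z^d$, and let $M=\dim V$.

\subsection{Filtrations}
A basis $s=(s_1,\dots,s_M)$ of $V$ and a vector $w\in\R^M$ define a function $\lambda:V\setminus\{0\}\to\R$ by
\[
\lambda\Big(\sum_i b_is_i\Big):=\min\{w_i:b_i\ne0\}.
\]
We call such a function a \emph{filtration}, and say that $s$ is \emph{adapted} to it with \emph{weights} $w$. The sets $\{\lambda\ge a\}\cup\{0\}$ form a flag of subspaces, so $\lambda$ determines its weights up to order. Any two flags are split by a common basis. Hence any two filtrations have a common adapted basis. Every filtration also has an adapted basis that is orthonormal for a fixed Hermitian product on $V$. We call $\lambda$ \emph{normalized} if $\sum_iw_i=0$ and $\sum_iw_i^2=1$.

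For $p\in\T$ define
\[
C_p(s):=\Big\{c\in\R_{\ge0}^M:\ \sum_ic_i=1,\ \ c/k\in I_p(s)\Big\},\qquad
L_p(\lambda):=\sup_{c\in C_p(s)}\langle c,w\rangle .
\]
The set $C_p(s)$ is nonempty, because some $s_i$ does not vanish at $p$. By Proposition~\ref{prop:facts}(1) it is relatively open in the standard simplex, so its rational points are dense in it.

\begin{lemma}\label{lemma:basis}
$L_p(\lambda)$ does not depend on the choice of adapted basis.
\end{lemma}

\begin{proof}
Let $s$ and $s'$ be adapted bases with weights $w$ and $w'$, and let $c\in C_p(s)$ be rational. Each $s_j$ is a linear combination of the $s'_i$ with $w'_i\ge w_j$. So $|s_j|$ is at most a constant times $\max\{|s'_i|:w'_i\ge w_j\}$, and
\[
\prod_j\big(\max\{|s'_i|:w'_i\ge w_j\}\big)^{-2c_j/k}
\]
is integrable near $p$. Proposition~\ref{prop:facts}(3) distributes each $c_j$ among the indices $i$ with $w'_i\ge w_j$ in such a way that the resulting vector $c'$ lies in $C_p(s')$. Then $\langle c',w'\rangle\ge\langle c,w\rangle$. Exchanging $s$ and $s'$ finishes the proof.
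\end{proof}

\begin{lemma}\label{lemma:negative}
If $k$ is large, some normalized filtration has $L_\one(\lambda)<0$.
\end{lemma}

\begin{proof}
The order of vanishing at $\one$ is a filtration. Let $s$ be adapted to it with weights $o_1,\dots,o_M$, and let $\bar o$ be their mean. The $s_i$ with $o_i\le j$ have linearly independent $j$-jets, so there are at most $\binom{j+d}{d}$ of them. Therefore
\[
\bar o=\frac1M\sum_{j\ge0}\#\{i:o_i>j\}\ \ge\ \sum_{j\ge0}\Big(1-\frac1M\binom{j+d}{d}\Big)_+ .
\]
Since $M\sim\Vol(K)k^d/d!$, we get
\[
\liminf_{k\to\infty}\frac{\bar o}{k}\ \ge\ \int_0^\infty\Big(1-\frac{y^d}{\Vol(K)}\Big)_+dy=\frac{d}{d+1}\Vol(K)^{1/d}>d.
\]
On the other hand, $|s_i(z)|=O(|z-\one|^{o_i})$, and $|z-\one|^{-2a}$ is locally integrable in $\C^d$ only for $a<d$. So every $c\in C_\one(s)$ has $\sum_ic_io_i<kd$. The weights $o_i-\bar o$ thus give $L_\one\le kd-\bar o<0$. They sum to zero and are not all zero, so we can rescale them to be normalized.
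\end{proof}

From now on $k$ is fixed as in the lemma.

\subsection{The optimal filtration}

\begin{lemma}\label{lemma:unique}
Among normalized filtrations, $L_\one$ has exactly one minimizer.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:facts}(2), $L_\one$ is a lower semicontinuous function of $(s,w)$. The pairs with $s$ orthonormal and $w$ normalized form a compact set, so the minimum $\ell$ is attained. It is negative by Lemma~\ref{lemma:negative}.

Suppose that two different normalized filtrations attain $\ell$. In a common adapted basis they have weights $w\ne w'$. By Lemma~\ref{lemma:basis} we may compute $L_\one$ in this basis, where it is a sublinear function of the weights. So $w+w'$ has value at most $2\ell<0$. In particular $w+w'\ne0$. As $\|w+w'\|_2<2$, normalizing $w+w'$ gives a value below $\ell$, a contradiction.
\end{proof}

Let $\lambda^*$ be this minimizer, and keep the notation $\ell=L_\one(\lambda^*)<0$.

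\begin{lemma}\label{lemma:finite}
There is a finite subgroup $H\subset\T$ such that $L_p(\lambda^*)>\ell$ for all $p\notin H$.
\end{lemma}

\begin{proof}
The torus acts on itself by translations, and $G$ acts on it by the group automorphisms that induce $z^m\mapsto z^{gm}$. Both actions preserve $V$, and so they act on normalized filtrations. For every such transformation $\gamma$ we have $L_{\gamma p}(\gamma\lambda)=L_p(\lambda)$. Lemma~\ref{lemma:unique} then has two consequences:
\begin{itemize}
\item $G$ fixes $\lambda^*$, because it fixes $\one$.
\item The minimum of $L_p$ is also $\ell$, and its only minimizer is the translate $p\lambda^*$.
\end{itemize}
So $L_p(\lambda^*)>\ell$ unless $p$ lies in $H:=\{p\in\T:p\lambda^*=\lambda^*\}$.

The group $H$ is the stabilizer of a flag, hence Zariski closed, and it is $G$-invariant. The characters that are trivial on $H$ form a $G$-invariant sublattice of $\Z^d$. By irreducibility its rank is $d$ or $0$. Thus $H$ is finite or $H=\T$.

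If $H=\T$, every subspace in the flag of $\lambda^*$ is spanned by monomials, so the monomials form an adapted basis. They vanish nowhere. Then $L_\one(\lambda^*)$ is the largest weight, which is positive. This contradicts $\ell<0$.
\end{proof}

\subsection{From an isolated singularity to a lattice point}
Write $z_j=e^{\xi_j+i\theta_j}$, and let $h_K$ be the support function of $K$.

\begin{lemma}\label{lemma:psi}
There is a plurisubharmonic function $\psi\le2h_K(\xi)+O(1)$ on $\T$ such that $e^{-\psi}$ is locally integrable outside $H$, and not integrable near $\one$.
\end{lemma}

\begin{proof}
Let $s$ be adapted to $\lambda^*$ with weights $w$. By Proposition~\ref{prop:facts}(1), only finitely many sets occur as $C_p(s)$. So Lemma~\ref{lemma:finite} gives a finite set $Q$ of rational points of the standard simplex such that $\langle c,w\rangle>\ell$ for all $c\in Q$, and $Q$ meets $C_p(s)$ for every $p\notin H$. Put
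\[
\psi:=\max_{c\in Q}\ \frac2k\sum_ic_i\log|s_i|.
\]
The growth bound follows from $|s_i|=O(e^{kh_K(\xi)})$. Local integrability outside $H$ follows from the choice of $Q$.

Let $q$ be a common denominator of the points of $Q$ and put $f_c=\prod_is_i^{qc_i}$. Then $e^{-\psi}=(\max_c|f_c|)^{-2/(qk)}$. If this were integrable near $\one$, Proposition~\ref{prop:facts}(3) would give a convex combination of the points of $Q$ that lies in $C_\one(s)$. That would imply $L_\one(\lambda^*)>\ell$, which is false.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Let $x\in\R^d$ and $\varepsilon>0$. Choose a smooth $\rho$ that equals $1$ near $\one$ and whose compact support contains no other point of $H$. Apply Theorem~\ref{thm:hormander} with
\[
\varphi=\psi-2\langle x,\xi\rangle+2\sum_j\xi_j,\qquad \chi=2\varepsilon\sqrt{1+|\xi|^2}.
\]
Linear functions of $\xi$ are pluriharmonic, and the Hessian of $\chi$ in $\xi$ is positive definite, so the hypotheses hold.

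The solution $\eta$ is holomorphic near $\one$, and $|\eta|^2e^{-\psi}$ is integrable there. Hence $\eta(\one)=0$. So $F:=\rho-\eta$ is holomorphic on $\T$ and $F(\one)=1$. Lebesgue measure on $\T$ equals $e^{2\sum_j\xi_j}d\xi\,d\theta$. The growth bound on $\psi$ and the compact support of $\rho$ now give
\[
\int|F|^2\,e^{2\langle x,\xi\rangle-2h_K(\xi)-2\varepsilon|\xi|}\,d\xi\,d\theta<\infty.
\]
Let $z^m$ occur in the Laurent expansion of $F$. By Parseval's identity in $\theta$,
\[
\int_{\R^d}e^{2\langle m+x,\xi\rangle-2h_K(\xi)-2\varepsilon|\xi|}\,d\xi<\infty.
\]
If $m+x$ were at distance more than $\varepsilon$ from $K$, the exponent would be positive on an open cone. Thus $x+\Z^d$ comes within $\varepsilon$ of $K$ for every $\varepsilon>0$. Since $K$ is compact, the two sets meet.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:entropy} and~\ref{thm:volume}}
The loss from $d$ to $d+1$ disappears when we pass to high tensor powers.

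\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Let $G$ be the irreducible group, let $Y=X-\E X$, and let $f$ be the density of $Y$. Fix a $G$-invariant Euclidean norm $|\cdot|$, and scale $\Phi$ to be $1$-Lipschitz for it. Replacing $Y$ by $aY$ and letting $a$ decrease to $1$, we may assume $h:=h(X)>d$. Let $0<\varepsilon<(h-d)/2$.

For $y\in(\R^d)^r$ write $\bar y=\frac1r\sum_iy_i$. Let $B_r$ be the set of those $y$ for which
\begin{gather*}
\prod_if(y_i)\le e^{-r(h-\varepsilon)},\qquad |\bar y|\le\varepsilon,\qquad \frac1r\sum_i|y_i|\le\E|Y|+\varepsilon,\\
\frac1r\sum_i\Phi(\E X+gy_i)\le\E\,\Phi(X)+\varepsilon\quad\text{for all }g\in G.
\end{gather*}
By the law of large numbers, for large $r$ a tuple of independent copies of $Y$ lies in $B_r$ with probability at least $1/2$. So $B_r$ has Lebesgue measure at least $\frac12e^{r(h-\varepsilon)}$.

Consider the subspace $E_r=\{\bar y=0\}$, of dimension $d'=d(r-1)$, with the lattice $E_r\cap(\Z^d)^r$. Let $K_r$ be the set of $y\in E_r$ such that
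\[
\frac1r\sum_i|y_i|\le\E|Y|+2\varepsilon,\qquad
\frac1r\sum_i\Phi(\E X+gy_i)\le\E\,\Phi(X)+2\varepsilon\quad\text{for all }g\in G.
\]
This set is compact and convex, and it contains $(y_i-\bar y)_i$ for every $y\in B_r$. The first $r-1$ components are lattice coordinates on $E_r$, and the map $y\mapsto(y_1-\bar y,\dots,y_{r-1}-\bar y,\bar y)$ has determinant $r^{-d}$. Hence, for large $r$,
\[
\Vol(K_r)\ \ge\ d'!\,e^{r(h-2\varepsilon)}\ >\ d'!\,e^{d'+1}\ \ge\ (d'+1)^{d'}.
\]

The body $K_r$ is invariant under $G\times S_r$, where $G$ acts diagonally. The rational points of $E_r$ form the representation $\Q^d\otimes U$, where $U$ is the standard representation of $S_r$. Since $U$ is absolutely irreducible, every invariant subspace has the form $W\otimes U$ with $W$ invariant under $G$. So the action is irreducible, and Proposition~\ref{prop:cover} applies to $K_r$.

Choose $u\in(\Z^d)^r$ with $|\bar u-\E X|=O(1/r)$. By the proposition, after adding a lattice vector of $E_r$ to $u$ we have $(u_i-\bar u)_i\in K_r$. Then
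\[
\min_i\Phi(u_i)\le\frac1r\sum_i\Phi(u_i)\le\E\,\Phi(X)+2\varepsilon+O(1/r).
\]
Let $r\to\infty$ and then $\varepsilon\to0$.

For sharpness, take $\Phi(u)=\sum_i|u_i-\frac12|$, whose minimum on $\Z^d$ is $d/2$. Let $X$ have density $(2a)^{-d}e^{-\Phi/a}$, so that the law of $X-\E X$ is invariant under signed permutations. Then $h(X)=d+d\log(2a)$ and $\E\,\Phi(X)=ad$. The conclusion fails for every $a<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Let $c$ be the centroid of $K$, and let $\|\cdot\|$ be the gauge of $K-c$. It is convex, Lipschitz and invariant under $\Aut(K)$. Hollowness says that $\|u-c\|\ge1$ for all $u\in\Z^d$.

Put $a=\Vol(K)^{-1/d}$. Since $\int e^{-\|y\|}dy=\Vol(K)$, the function $e^{-\|y-c\|/a}$ is a probability density. A vector $X$ with this density has $\E\|X-c\|=ad$ and $h(X)=d$. Theorem~\ref{thm:entropy} with $\Phi(u)=\|u-c\|$ gives $1\le ad$, that is, $\Vol(K)\le d^d$.
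\end{proof}

\section{Symmetric empty simplices}\label{sec:empty}

In the last two sections $n=d+1$, indices are taken modulo $n$, and $\zeta$ runs over the $n$-th roots of unity. Convolution with $v$ maps the standard simplex of $\R^n$, which is unimodular for $A_d$, onto $\Delta(v)$. Its eigenvalues on the sum-zero hyperplane are the $\hat v(\zeta)$ with $\zeta\neq 1$. Hence
\begin{equation}\label{eq:det}
\Vol(\Delta(v))=\prod_{\zeta\ne1}|\hat v(\zeta)|.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{coro:empty}]
A transitive permutation group of prime degree $n$ contains an $n$-cycle. The linear part of the corresponding symmetry has characteristic polynomial $1+y+\dots+y^d$, which is irreducible over $\Q$. So Theorem~\ref{thm:volume} gives the upper bound. Finiteness follows, since only finitely many Hermite normal forms have bounded nonzero determinant.

For the lower bound we use a simplex of the kind introduced by Seb\H{o}~\cite{Sebo}. Let $v=(d-1,1,0,\dots,0)$. A point of $\Delta(v)$ with barycentric coordinates $\beta$ has coordinates $z_j=(d-1)\beta_j+\beta_{j-1}\ge0$, with sum $d$. If $z$ is integral then some $z_j$ vanishes, and hence so does some $\beta_j$. Choose $i$ with $\beta_i>0=\beta_{i+1}$. Then $\beta_i=z_{i+1}$ is a positive integer, so $z$ is a vertex. Thus $\Delta(v)$ is empty. By \eqref{eq:det}, and because $n$ is odd, its volume is
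\[
\frac{(d-1)^{d+1}+1}{d}>\Big(1-\frac1d\Big)^{d+1}d^d.\qedhere
\]
\end{proof}

For a prime $N\equiv1\pmod n$, the \emph{cyclotomic simplex} $\Cyc(d,N)$ of \cite{DKNS} is a lattice simplex of volume $N$ with a unimodular symmetry that permutes its vertices cyclically. The barycentric coordinates of its lattice, taken modulo $1$, are the multiples of $\frac1N(b_0,\dots,b_d)$, where the $b_i$ are the $n$-th roots of unity modulo $N$.

\begin{proposition}\label{prop:kummer}
The simplex $\Cyc(22,47)$ is empty, and it is not unimodularly equivalent to $\Delta(v)$ for any $v\in\Z^{23}$.
\end{proposition}

\begin{proof}
A lattice point of the simplex other than a vertex would give $23$ distinct positive integers with sum $47$. So the simplex is empty.

The rest is Kummer's classical example. By \eqref{eq:det}, a circulant representation would give an element of norm $47$ in the ring of integers of the $23$rd cyclotomic field. Its relative norm to $\Q(\sqrt{-23})$ would give integers with $a^2+23b^2=188$. But none of $188$, $165$ and $96$ is a square.
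\end{proof}

\section{Circulant simplices}\label{sec:circulant}

\subsection{The spectral width}

\begin{lemma}\label{lemma:spectral}
The width of $\Delta(v)$ is at least $\omega(v)$.
\end{lemma}

\begin{proof}
A nonzero lattice functional is given by a nonconstant $z\in\Z^n$. Its values at the vertices are $y_i=\sum_jv_jz_{i+j}$. Put $m_i=z_i-z_{i+1}$, and expand $z_i=\sum_\zeta b_\zeta\zeta^i$. By Parseval's identity,
\[
\sum_im_iy_i=n\sum_{\zeta\ne1}|b_\zeta|^2\,|1-\zeta|^2\operatorname{Re}\frac{\hat v(\zeta)}{1-\zeta}\ \ge\ \frac{\omega(v)}2\sum_im_i^2 .
\]
The $m_i$ are integers with sum zero, so also
\[
\sum_im_iy_i\le\frac{\max y-\min y}{2}\sum_i|m_i|\le\frac{\max y-\min y}{2}\sum_im_i^2 .
\]
Since $m\ne0$, the lemma follows.
\end{proof}

\begin{example}
Suppose that $v_j=v_{1-j}$ for all $j\ne0,1$. The terms with $j\ne0,1$ then contribute a purely imaginary amount to $\hat v(\zeta)/(1-\zeta)$. Since $\operatorname{Re}\frac1{1-\zeta}=\frac12$, we get $\omega(v)=v_0-v_1$. If $v_0$ and $v_1$ are the largest and smallest entries of $v$, a coordinate functional attains this value, so it is the width.

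For even $d$, the simplex $S(d,m)$ of \cite{DKNS}, generated by $(1,m,0,\dots,0,-m)$, has this form after the relabeling $j\mapsto(1-j)/2$ modulo $n$. The simplices of \cite{MSW} have it after reversing the cyclic order. In particular, hollow circulant simplices reach spectral width $2d-O(\sqrt d)$.
\end{example}

\subsection{A rounding lemma}
Here $\one$ denotes the all-ones vector of $\R^n$. Put
\[
D:=\tfrac1{16}\,(n/\log n)^{1/3}.
\]

\begin{lemma}\label{lemma:round}
Let $n$ be large. Let $R$ be a real $n\times n$ matrix with $R\one=0$ whose rows have Euclidean norm at most $\sqrt{D/n}$. For every $x\in\R^n$ there is an $m\in x+\Z^n+\R\one$ with
\[
m-Rm\ge0\qquad\text{and}\qquad\sum_jm_j\le n-\frac{n}{64D}.
\]
\end{lemma}

\begin{proof}
Let $\delta=1/(32D)$. For $\theta\in[0,1)$, let $a_j\in[\delta,1+\delta)$ be congruent to $x_j+\theta$ modulo $1$, and let $W=\{j:a_j>1-\delta\}$. The average of $|W|$ over $\theta$ is $2\delta n$. Fix $\theta$ with $|W|\le2\delta n$.

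For $j\in W$ put $m_j=a_j$. For $j\notin W$ choose $m_j\in\{a_j,a_j+1\}$ independently at random, with mean $1-\delta$. Then $m_j\ge\delta$ for all $j$. Moreover $\E m=(1-\delta)\one+b$, where $b$ is supported on $W$ and $0\le b_j\le2\delta$. By the Cauchy--Schwarz inequality,
\[
|(R\,\E m)_j|=|(Rb)_j|\le\sqrt{D/n}\cdot2\delta\sqrt{2\delta n}=\delta/2 .
\]
By Hoeffding's inequality, $(Rm)_j$ exceeds its mean by more than $\delta/2$ with probability at most $\exp(-\delta^2n/(2D))=n^{-2}$. So $m-Rm\ge0$ with probability at least $1-1/n$.

The mean of $\sum_jm_j$ is at most $n-\delta n+4\delta^2n\le n-\frac34\delta n$. By Hoeffding's inequality again, the sum exceeds $n-\frac12\delta n$ with probability at most $\exp(-\delta^2n/8)$, which tends to zero. Hence some outcome satisfies both conditions.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:width}}
Let $t=\omega(v)/2$. We assume $t\ge d-D/4$ and derive a contradiction. This shows $\omega(v)<2d-D/2$, which implies the theorem.

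Let $T$ be the real circulant matrix that multiplies $\hat y(\zeta)$ by
\[
\tau(\zeta)=\frac{\hat v(\zeta)}{t\,(1-\zeta)}\quad(\zeta\ne1),\qquad\tau(1)=1 .
\]
By the definition of $t$ we have $\operatorname{Re}\tau\ge1$, so $T$ is invertible. Put $R=I-T^{-1}$. Both $T$ and $T^{-1}$ fix $\one$ and preserve coordinate sums.

We first show that $R$ is small. Since $n$ is prime, Theorem~\ref{thm:volume} applies to $\Delta(v)$. Together with \eqref{eq:det} and $\prod_{\zeta\ne1}|1-\zeta|=n$, it gives $n\,t^d\prod_\zeta|\tau(\zeta)|\le d^d$. Hence
\[
\sum_\zeta\log|\tau(\zeta)|\le d\log\frac dt\le\frac{d\,(d-t)}{t}\le\frac D2 .
\]
A complex number with $\operatorname{Re}\tau\ge1$ satisfies
\[
|1-\tau^{-1}|^2\le1-|\tau|^{-2}\le2\log|\tau| .
\]
So the squared Frobenius norm of $R$ is at most $D$. As $R$ is circulant, each of its rows has norm at most $\sqrt{D/n}$.

We now describe the lattice points. Let $S$ be the cyclic shift, which multiplies $\hat y(\zeta)$ by $\zeta$, and let $c$ be the barycenter of $\Delta(v)$. If $\sum_ju_j=t$, a comparison of Fourier coefficients shows that the point with barycentric coordinates $u/t$ is
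\[
c+(I-S)\,Tu .
\]
The lattice is $z_0+A_d$ for some $z_0$, and $z_0-c$ has coordinate sum zero. Choose $x$ with $(I-S)x=z_0-c$. Then the point above is a lattice point whenever $Tu\in x+\Z^n+\R\one$.

Take $m$ from Lemma~\ref{lemma:round}. For large $n$,
\[
\sum_jm_j\le n-\frac{n}{64D}<d-\frac D4\le t .
\]
So there is a $\kappa>0$ for which $u:=T^{-1}(m+\kappa\one)=m-Rm+\kappa\one$ has sum $t$. All entries of $u$ are positive. Therefore $u/t$ gives the barycentric coordinates of an interior lattice point of $\Delta(v)$, which contradicts hollowness.\qed

\end{document}
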